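\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\title[Sharp coercivity of weighted Kohn Laplacians]{Sharp coercivity of weighted Kohn Laplacians:\\ the case of plurisubharmonic polynomial weights in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Box_\varphi$ be the weighted Kohn Laplacian on $(0,1)$-forms associated to a weight $\varphi:\C^n\to\R$. Dall'Ara proved coercivity estimates $\Box_\varphi\geq\mu^2$ for a class of sums of squares of monomials in $\C^2$. We study these estimates for \emph{every} plurisubharmonic polynomial, in every dimension.

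We attach to $\varphi$ a radius $r(z)$, the size of the largest connected sets near $z$ along which $\varphi$ is almost pluriharmonic. A slowly varying $\mu$ must satisfy $\mu\lesssim 1/r$. Conversely, $\mu=c_\eps(1+|z|)^{-\eps}/r$ works for every $\eps>0$, up to a bounded error term. For sums of squares of holomorphic polynomials there is no loss, and we get a necessary and sufficient condition. For all plurisubharmonic polynomials, the spectrum is discrete if and only if no sequence of analytic discs of fixed size and bounded $dd^c\varphi$-area escapes to infinity. For monomial weights the criterion is explicit and answers a question of Dall'Ara.

The proofs combine a rigidity property of the curves along which $\varphi$ is harmonic with compactness arguments for holomorphic martingales and algebraic charts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and goal of the paper}
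A plurisubharmonic weight $\varphi:\C^n\to\R$ determines a weighted $\dbar$-complex and a Kohn Laplacian $\Box_\varphi$ on $(0,1)$-forms. Lower bounds
\begin{equation}\label{mu}
\Box_\varphi\geq\mu^2,
\end{equation}
where $\mu$ is a function on $\C^n$, control the solutions of the $\dbar$-equation, the spectrum of $\Box_\varphi$, and the decay of the weighted Bergman kernel \cite{Dal15}. Polynomial weights are the basic test case, since they describe the model domains $\{\operatorname{Im}z_{n+1}>\varphi(z)\}$.

The case $n=1$ is well understood \cite{Chr91,MO09}. For $n\geq2$, results that go beyond the least eigenvalue of the complex Hessian have required special structure, such as comparable eigenvalues \cite{Dal15} or decoupled weights \cite{HH07,BH19}. In \cite{Dal17}, Dall'Ara proved \eqref{mu} with $\mu=c(1+|z|^\sigma+|w|^\tau)$ for weighted homogeneous sums of squares of monomials in $\C^2$. He also characterized discreteness of the spectrum for a larger class of such sums, and asked what happens in $\C^3$. The closest later work we know is by Dall'Ara and Mongodi \cite{DM23}. They obtain sharp spectral gap estimates, and from them sharp subelliptic estimates, for a class of homogeneous sums of squares in at most four variables.

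Our goal is to remove the restrictions on the dimension and on the form of the polynomial, and to prove estimates in both directions. We show that the bottom of the spectrum on a ball is governed by one geometric quantity, in the spirit of the Fefferman--Phong uncertainty principle \cite{Fef83}. The answer is exact, up to constants, for sums of squares. For general plurisubharmonic polynomials the necessary condition is exact, while the sufficient one loses an arbitrarily small power. We have not been able to decide whether this loss can be removed. It does not affect the characterization of discrete spectrum, which is complete.

That characterization says that analytic discs are the only obstruction, and always an obstruction. For the $\dbar$-Neumann problem the analogous statement holds on convex domains \cite{FS98}, but on general smooth pseudoconvex domains it fails in both directions; see \cite{WYZ26} and the references there.

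\subsection{Structure of the paper}
Section \ref{defs} contains the definitions and the theorems, and Section \ref{outline} outlines the proofs. The algebraic tools are developed in Sections \ref{cells} and \ref{null}. The lower and upper spectral bounds on balls are proved in Sections \ref{lower} and \ref{upper}. The global results are deduced in Section \ref{final}.

\section{Definitions and statement of the results}\label{defs}

\subsection{Weighted Kohn Laplacians and $\mu$-coercivity}
We write $H_\varphi(v)=\sum\varphi_{z_j\bar z_k}v_j\bar v_k$ for the complex Hessian, and $H_\varphi\geq M$ if $H_\varphi(v)\geq M|v|^2$ for all $v$. We identify $(0,1)$-forms with $\C^n$-valued functions and put $\|u\|_\varphi^2=\int|u|^2e^{-2\varphi}$. The operator $\Box_\varphi$ is the self-adjoint operator associated to the form $\En_\varphi(u)=\|\dbar u\|_\varphi^2+\|\dbar^*_\varphi u\|_\varphi^2$. Test forms are a core for $\En_\varphi$, and the Morrey--Kohn--H\"ormander identity reads
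\begin{equation}\label{MKH}
\En_\varphi(u)=\sum_{j,k}\int\Big|\frac{\partial u_j}{\partial\bar z_k}\Big|^2e^{-2\varphi}+2\int H_\varphi(u)e^{-2\varphi}.
\end{equation}
See \cite{Has14} for these facts.

As in \cite{Dal17}, $\Box_\varphi$ is \emph{$\mu$-coercive} if $\En_\varphi(u)\geq\|\mu u\|^2_\varphi$ on the form domain. We call $\mu$ \emph{slowly varying} if $\mu(z)\leq C\mu(z')$ whenever $|z-z'|\leq1$. For an open ball $B$, let
\[
\lambda(B):=\inf\{\En_\varphi(u):\ u\in C_c^\infty(B),\ \|u\|_\varphi=1\}.
\]
We write $tB$ for the concentric dilate of $B$, and $\B$ for the unit ball. \emph{Discrete spectrum} means compact resolvent. By Rellich's lemma, it follows from any estimate $\En_\varphi(u)+\|u\|^2_\varphi\geq\|\mu u\|^2_\varphi$ with $\mu\to\infty$ at infinity.

\subsection{The radius of a polynomial weight}
From now on $\varphi=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$ is a plurisubharmonic polynomial of degree at most $d$, where $d\geq2$. Put
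\[
D(a,b;a',b'):=\sum_{\alpha,\beta}c_{\alpha\beta}(a^\alpha-b^\alpha)\overline{(a'^\beta-b'^\beta)}.
\]
The function $D(a,b;a,b)$ is Calabi's diastasis.

\begin{dfn}
For $X\subseteq\C^n$, let $[X]$ be the supremum of $|D|$ on $X^4$. For a ball $B$, let
\[
r(B):=\sup\Big\{\frac{\diam X}{(1+[X])^{1/2}}:\ X\subset B\text{ compact and connected}\Big\}.
\]
We abbreviate $r(z):=r(B(z,1))$.
\end{dfn}

The quantity $[X]$ is a seminorm in $\varphi$. It ignores pluriharmonic terms and is invariant under complex affine changes of variable. For $p\in X$, the function $\varphi(z)-D(z,p;z,p)$ is pluriharmonic, so there is a holomorphic polynomial $P$ with
\begin{equation}\label{almost}
|\varphi-\re P|\leq[X]\quad\text{on }X.
\end{equation}

We say that $\varphi$ is a \emph{sum of squares} if $\varphi=|F|^2$ for a holomorphic polynomial map $F$. In this case $[X]=(\diam F(X))^2$, and we also define
\[
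\rho(z):=\text{diameter of the connected component of }\{w:|F(w)-F(z)|<1\}\text{ containing }z.
\]

\subsection{Our results}
The basic result is local and uniform in the weight.

\begin{thm}\label{local}
There are positive constants $R,C,c$, depending only on $n$ and $d$, such that for every plurisubharmonic polynomial $\varphi$ of degree at most $d$ and every ball $B$:
\begin{enumerate}
\item[(a)] $\lambda(RB)\leq C\,r(B)^{-2}$;
\item[(b)] $\lambda(B)\geq c_\eps(1+[B])^{-\eps}\,r(2B)^{-2}$ for every $\eps>0$, where $c_\eps=c_\eps(n,d)>0$;
\item[(c)] $\lambda(B)\geq c\,r(B)^{-2}$ if $\varphi$ is a sum of squares.
\end{enumerate}
\end{thm}

In the next three theorems the constants may depend on $\varphi$ and $\mu$.

\begin{thm}\label{coercive}
Let $\varphi$ be a plurisubharmonic polynomial, and let $\mu\geq1$ be slowly varying.
\begin{enumerate}
\item[(a)] If $\Box_\varphi$ is $c\mu$-coercive for some $c>0$, then $\mu\lesssim1/r$.
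\item[(b)] For every $\eps>0$,
\[
\En_\varphi(u)+\|u\|_\varphi^2\geq c_\eps\big\|(1+|z|)^{-\eps}r^{-1}u\big\|^2_\varphi.
\]
The term $\|u\|_\varphi^2$ can be dropped if $r(z)\to0$ at infinity.
\item[(c)] If $\varphi$ is a sum of squares, then $\Box_\varphi$ is $c/\rho$-coercive for some $c>0$. It is $c\mu$-coercive for some $c>0$ if and only if $\mu\lesssim1/\rho$.
\end{enumerate}
\end{thm}

For example, let $a_j^*$ be the supremum of the $a$ such that $r(z)\lesssim(1+|z_j|)^{-a}$. Then $\Box_\varphi$ is $c(1+\sum|z_j|^{a_j})$-coercive for some $c>0$ if $0<a_j<a_j^*$ for all $j$. It is not if $a_j>a_j^*$ for some $j$.

\begin{thm}\label{discrete}
For a plurisubharmonic polynomial $\varphi$ on $\C^n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Box_\varphi$ has discrete spectrum.
\item[(ii)] $r(z)\to0$ as $z\to\infty$.
\item[(iii)] $\Box_\varphi$ is $c(1+|z|)^\delta$-coercive for some $c,\delta>0$.
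\item[(iv)] There is no sequence of holomorphic maps $\gamma_k$ from the unit disc to $\C^n$, with images of bounded diameter, such that
\[
\gamma_k(0)\to\infty,\qquad\inf_k|\gamma_k'(0)|>0,\qquad\sup_k\int\Delta(\varphi\circ\gamma_k)<\infty.
\]
\end{enumerate}
\end{thm}

\subsection{Model monomial weights}
Let $n\geq2$, let $\Gamma$ be a finite set of monomials, and let $\varphi_\Gamma=\sum_{z^\alpha\in\Gamma}|z^\alpha|^2$. Denote by $\Gamma_{ij}$ the set of elements of $\Gamma$ of the form $z_i^az_j^b$ with $a,b\geq1$. We allow $i=j$, so $\Gamma_{ii}$ consists of the powers of $z_i$ in $\Gamma$ of degree at least two. For $i\neq j$, put
\[
\sigma_{ij}:=\max\{a/b:\ z_i^az_j^b\in\Gamma_{ij}\},\qquad\sigma_i:=\min_{j\neq i}\sigma_{ij},
\]
where $\max\emptyset=0$.

\begin{thm}\label{monomial}
\emph{(a)} $\Box_{\varphi_\Gamma}$ has discrete spectrum if and only if $\Gamma_{ij}\neq\emptyset$ for all $i,j$.

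\emph{(b)} Suppose that $z_j^{m_j}\in\Gamma$ with $m_j\geq1$ for every $j$, and that $\sum_j\alpha_j/m_j\leq1$ for all $z^\alpha\in\Gamma$. Let $a_1,\dots,a_n\geq0$. Then $\Box_{\varphi_\Gamma}$ is $c(1+\sum|z_i|^{a_i})$-coercive for some $c>0$ if and only if $a_i\leq\sigma_i$ for every $i$.
\end{thm}

The two main theorems of \cite{Dal17} are special cases, with $n=2$, and part (b) shows that the exponents found there are optimal. Part (a) answers the question raised there in the negative: adding $|z_1^{\alpha_1}z_2^{\alpha_2}z_3^{\alpha_3}|^2$, with all $\alpha_j\geq1$, to a decoupled weight in $\C^3$ never makes the spectrum discrete.

\section{Outline of the proofs}\label{outline}

Let $\nu(z)=(z^\alpha)_{1\leq|\alpha|\leq d}\in\C^N$. There is a Hermitian form $h$ on $\C^N$ with
\[
D(a,b;a',b')=h\big(\nu(a)-\nu(b),\nu(a')-\nu(b')\big),
\]
and $\varphi-h(\nu,\nu)$ is pluriharmonic. The form $h$ is non-negative on the tangent spaces of $\nu(\C^n)$. It is positive semidefinite for sums of squares, but indefinite in general, for instance for $\varphi=(\re z)^4$. We rescale $\C^N$ by arbitrary linear maps and pass to limits, obtaining an algebraic set $Y$ and a limit form.

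\begin{enumerate}
\item The key fact is Proposition \ref{rigid}. Once the kernel of the form is factored out, the curves along which it vanishes lie in a proper \emph{complex} subvariety. This extends, with a similar use of logarithmic plurisubharmonicity, a finiteness theorem of Bharali and Stens\o nes for homogeneous polynomials in $\C^2$ \cite{BS09}; see also \cite{Sim21}.
\item For the lower bounds we follow Catlin \cite{Cat87} and look for bounded functions with large Hessian. For sums of squares they are explicit sums of cut-off functions, in the style of \cite{Cat87,CC08}. In general, Poletsky's theorem reduces their existence to an estimate for holomorphic martingales. We prove it by compactness, using (1) and a theorem of Diederich and Forn\ae ss.
\item For the upper bound we use (1) to enlarge a chart on which $\varphi$ is almost pluriharmonic until the Hessian becomes nondegenerate on it. A test form is then obtained from H\"ormander's theorem, in the spirit of \cite{Cat83,FS98}.
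\end{enumerate}

In Sections \ref{cells}--\ref{upper}, $A\lesssim B$ means $A\leq CB$ with $C=C(n,d)$. We pass to subsequences without comment. We use standard facts of semialgebraic geometry \cite{BCR98} and of stochastic calculus \cite{RY99}. We also use John's theorem: a balanced convex body in $\C^N$ lies between $N^{-1/2}E$ and $E$ for some Hermitian ellipsoid $E$.

\section{Cells and their limits}\label{cells}

\subsection{Limits of rescaled varieties}
A Hermitian form $h$ is \emph{plurisubharmonic on} an algebraic set $Y\subseteq\C^N$ if $h(v,v)\geq0$ for all $v$ tangent to $Y$ at a regular point. It suffices to check this at a dense set of points. By Whitney's condition (a), the generic tangent spaces of a subvariety lie in limits of tangent spaces of $Y$. So $h$ is then plurisubharmonic on every subvariety, and $h(\gamma,\gamma)$ is plurisubharmonic for every holomorphic map $\gamma$ into $Y$.

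Consider maps
\begin{equation}\label{ek}
e_k=T_k(\nu-\nu(p_k)),\qquad T_k\in GL_N(\C),\quad p_k\in\C^n.
\end{equation}
Each $Y_k=e_k(\C^n)$ is a smooth $n$-dimensional variety of degree at most $d^n$ containing $0$. By compactness of Chow varieties, a subsequence converges locally in the Hausdorff sense to an algebraic set $Y$ of pure dimension $n$.

\begin{lem}\label{branch}
Let $S$ be an irreducible component of $Y$, and let $\pi:\C^N\to\C^n$ be a linear map with $\pi(S)$ dense. There is an algebraic hypersurface $\Delta\subset\C^n$ over whose complement $\pi|_S$ is a finite unramified covering, with the following property. Let $U$ be a bounded convex open set with $\overline U\cap\Delta=\emptyset$, and let $\sigma:U\to S$ be a holomorphic section of $\pi$. Then for large $k$ there are holomorphic maps $\Phi_k:U\to\C^n$ with
\[
\pi e_k\Phi_k=\mathrm{id},\qquad e_k\Phi_k\to\sigma\ \text{ uniformly}.
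\]
In particular, if $h_k\to h$ and $h_k$ is plurisubharmonic on $Y_k$, then $h$ is plurisubharmonic on $Y$.
\end{lem}

\begin{proof}
The critical values of $\pi e_k$ lie in the zero set of a polynomial $Q_k$ of bounded degree and norm one. Let $Q_k\to Q$. Choose $\Delta\supseteq\{Q=0\}$ so that $Y$ is a finite unramified covering of its complement.

Extend $\sigma$ to a slightly larger convex set $U'$, and consider the tube $\{y:\pi y\in U',\ |y-\sigma(\pi y)|<\delta\}$. For small $\delta$, the set $Y$ misses the lateral boundary of the tube, and so does $Y_k$ for large $k$. The part of $Y_k$ in the tube is then nonempty, proper over $U'$, and unramified. It is therefore a union of graphs over $U'$. They converge to $\sigma$ because $Y_k\to Y$. The last assertion follows because the derivatives converge too.
\end{proof}

\subsection{Cells}
\begin{dfn}
A \emph{cell} is a holomorphic map $\Phi:\B\to\C^n$ such that $f\circ\Phi=\mathrm{id}$ for some polynomial map $f:\C^n\to\C^n$ of degree at most $d$. We put $|\Phi|:=\Phi(\frac12\overline\B)$. The cell is \emph{flat} if $[\,|\Phi|\,]\leq1$.
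\end{dfn}

Cells are injective. Composing a cell with an injective affine map $\B\to\B$ gives a cell, and the maps $\Phi_k$ of Lemma \ref{branch} give cells in the same way. We need two more facts.

First, $\Phi(\B)$ is the component of $f^{-1}(\B)$ containing $\Phi(0)$. By Hardt's triviality theorem, cells therefore form a semialgebraic family, with parameters $(f,\Phi(0))$.

Second, for every holomorphic polynomial $P$ of degree at most $d$,
\begin{equation}\label{bernstein}
\sup_{\frac34\B}|P\circ\Phi|\lesssim\sup_{\frac12\B}|P\circ\Phi|.
\end{equation}
Indeed, on each line through $0$ the function $P\circ\Phi$ is constant or takes each value at most $d^n$ times, by B\'ezout's theorem. Now apply Cartwright's theorem \cite[Theorem 2.3]{Hay94}: a $p$-valent function $\sum a_j\zeta^j$ on the unit disc is bounded on $|\zeta|\leq\frac34$ by $C_p\max_{j\leq p}|a_j|$.

\begin{lem}\label{flatcell}
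Let $X$ be compact and connected, with $p\in X$ and $s=\diam X>0$. There is a flat cell $\Phi$ with
\[
|\Phi|\subset B(p,Cs),\qquad\|d\Phi(0)\|\gtrsim s(1+[X])^{-1/2},
\]
where $C=C(n,d)$.
\end{lem}

\begin{proof}
Normalize $p=0$ and $s=1$. We first assume $[X]\leq1$, and find a cell with
\begin{equation}\label{rough}
\Phi(\B)\subset B(0,C),\qquad[\Phi(\B)]\leq C,\qquad\|d\Phi(0)\|\geq1/C.
\end{equation}
Suppose that this fails with $C=k$ for some $\varphi_k$ and $X_k$. Apply John's theorem to the balanced convex hull of $\nu(X_k)$, thickened by a sufficiently small ball. This gives coordinates \eqref{ek}, with $p_k=0$, in which $e_k(X_k)\subset\overline\B$. In these coordinates the forms $h_k$ of the weights $\varphi_k$ are bounded, and so are the linear maps $\ell_k$ defined by $\ell_ke_k(z)=z$.

Pass to limits $Y,h,\ell$. The sets $e_k(X_k)$ converge to a connected subset of $Y$ whose image under $\ell$ has diameter one. Hence $\ell$ is nonconstant on some component $S$ of $Y$. Apply Lemma \ref{branch} on a small ball centered at a point where $d(\ell\sigma)\neq0$. It gives cells that satisfy \eqref{rough} with $C$ independent of $k$, a contradiction.

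In general, apply this to $\varphi/(1+[X])$. The function $D(\Phi(\zeta),\Phi(0);\Phi(\zeta'),\Phi(0))$ is holomorphic in $\zeta$ and antiholomorphic in $\zeta'$, and it vanishes if either variable does. The Schwarz lemma gives $[\Phi(t\B)]\lesssim t^2(1+[X])$. So $\Phi(t\,\cdot)$ is the required cell for $t=c(1+[X])^{-1/2}$.
\end{proof}

\section{Null curves and null martingales}\label{null}

\subsection{Rigidity of null curves}
A linear subspace $K$ is \emph{isotropic} if $h(K,K)=0$. A \emph{null curve} is a nonconstant holomorphic disc $\gamma$ with $h(\gamma',\gamma')\equiv0$. By polarization, $h(\gamma'(a),\gamma'(b))=0$ for all $a,b$. So a null curve lies in a translate of an isotropic subspace.

For an irreducible variety $S\subseteq\C^N$, let $L_S$ be the span of $S-S$, and put
\[
K_S:=\{x\in L_S:\ h(x,L_S)=0\},\qquad\pi_S:\C^N\to\C^N/K_S.
\]
The subspace $K_S$ is isotropic. Let $S^\flat$ be the Zariski closure of $\pi_S(S)$. It spans an affine space parallel to $L_S/K_S$. On $L_S/K_S$ the form $h$ induces a nondegenerate form, again denoted by $h$. If $h$ is plurisubharmonic on $S$, then it is plurisubharmonic on $S^\flat$.

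\begin{prop}\label{rigid}
If $h$ is plurisubharmonic on $S$, then all null curves of $S^\flat$ lie in one proper algebraic subset of $S^\flat$.
\end{prop}

\begin{proof}
Replacing $S$ by a translate of $S^\flat$, we may assume that $S-S$ spans $\C^N$ and that $h$ is nondegenerate. Suppose that the null curves are Zariski dense in $S$.

\emph{Step 1: a holomorphic family of curves.} Intersect $S$ with translates of isotropic subspaces, and then with hyperplanes. This shows that each point of a null curve lies on an irreducible algebraic null curve of degree at most $\deg S$. These curves form a semialgebraic subset of a Chow variety, hence a finite union of connected Nash manifolds. For one of these manifolds, $M$, the corresponding curves are Zariski dense in $S$.

Let $T$ be the complex Zariski closure of $M$, and let $C_t$ be the curve corresponding to $t\in T$. The variety $T$ is irreducible. Its dimension is the generic complex dimension of $TM+iTM$, as one sees by projecting the complexification of $M$. So near a generic point $t_0\in M$, the variety $T$ is smooth and $M$ contains a maximally totally real analytic submanifold. In particular, $M$ is not pluripolar in any neighborhood of $t_0$.

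Choose a linear form $x$ that is proper on the generic $C_t$. For $t$ in a small ball $U$ around $t_0$, each end of $C_t$ has a Puiseux parametrization
\[
\gamma(t,s)=\sum_{j\leq j_0}c_j(t)s^j,\qquad|s|>s_0,\qquad x(\gamma(t,s))=s^q,
\]
which is holomorphic in $(t,s)$. The image of $\gamma$ is Zariski dense in $S$.

\emph{Step 2: all the curves $C_t$ are null.} The function
\[
u(t,s):=\frac1{2\pi}\int_0^{2\pi}h\big(\gamma(t,e^{i\theta}s),\gamma(t,e^{i\theta}s)\big)\,d\theta=\sum_ja_j(t)|s|^{2j},\qquad a_j=h(c_j,c_j),
\]
is plurisubharmonic. For $t\in M$ it is harmonic in $s$, so $a_j=0$ on $M$ for $j\neq0$.

Suppose that $a_j\not\equiv0$ for some $j>0$, and take the largest such $j$. Then
\[
a_j(t)|s|^{2j}=\lim_{\tau\to\infty}\tau^{-2j}u(t,\tau s)
\]
is plurisubharmonic on $U\times\C^*$. Hence $a_j\geq0$, and $a_j|e^{g}|^2$ is plurisubharmonic for every holomorphic $g(t)$. This means that $\log a_j$ is plurisubharmonic. But $\log a_j=-\infty$ on the non-pluripolar set $M\cap U$, a contradiction.

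Thus $a_j\equiv0$ for all $j>0$, at every end, and so $|s|\,\partial u/\partial|s|\to0$ as $s\to\infty$. By Stokes' theorem, the non-negative measure $dd^ch(y,y)$ has total mass zero on $C_t$. So $C_t$ is null for every $t\in U$.

\emph{Step 3: conclusion.} The Hessian of $h(\gamma,\gamma)$ is non-negative and vanishes on $\partial_s$. By the Cauchy--Schwarz inequality, $h(\partial_s\gamma,\partial\gamma)\equiv0$ for every coordinate derivative $\partial$ in $(t,s)$. By polarization,
\[
h\big(\partial_s\gamma(t,s),\partial\gamma(t',s')\big)=0\qquad\text{for all }(t,s),\ (t',s').
\]
The vectors $\partial\gamma(t',s')$ span $\C^N$, and $h$ is nondegenerate. So $\partial_s\gamma=0$, which is absurd.
\end{proof}

\begin{cor}\label{rank}
If $h$ is plurisubharmonic on $S$ and degenerate on the tangent space at every regular point, then $\dim S^\flat<\dim S$.
\end{cor}

\begin{proof}
Where it has constant rank, the kernel of the closed $(1,1)$-form $dd^ch(y,y)$ on $S$ is an integrable complex distribution. So null curves fill an open subset of $S$. If $\dim S^\flat=\dim S$, their images fill an open subset of $S^\flat$, contrary to Proposition \ref{rigid}.
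\end{proof}

\subsection{Holomorphic martingales}
A \emph{holomorphic martingale} is a bounded continuous process $(W_t)_{0\leq t\leq\infty}$, with deterministic starting point, such that $P(W)$ is a martingale for every holomorphic polynomial $P$. An example is the image under a closed analytic disc of Brownian motion, stopped on the unit circle. By It\^o's formula, $u(W)$ is a submartingale for every smooth plurisubharmonic $u$.

We use the following theorem of Diederich and Forn\ae ss \cite{DF78}. \emph{Suppose that a real-analytic pseudoconvex hypersurface contains a real-analytic submanifold whose complex tangent space contains, at every point, a nonzero Levi-null vector. Then the hypersurface contains a germ of complex curve.}

\begin{prop}\label{arcs}
Let $h$ be plurisubharmonic on an algebraic set $Y$. There are isotropic subspaces $K_1,\dots,K_m$ with the following property. Let $W$ be a holomorphic martingale in $Y$ such that $h(W,W)$ is a martingale. Then, almost surely, $[0,\infty]$ can be divided into at most $m$ closed intervals, on each of which $W$ stays in a translate of some $K_i$.
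\end{prop}

\begin{proof}
Let $S\subseteq Y$ be irreducible. By Proposition \ref{rigid}, there is a nonempty smooth Zariski open set $S^\circ\subseteq S^\flat$ that contains no null curve. Put $S':=S\setminus\pi_S^{-1}(S^\circ)$, a proper algebraic subset of $S$. Let $\mathcal S$ be the smallest family that contains the components of $Y$ and, with each $S$, the components of $S'$. This family is finite. We show that the subspaces $K_S$, $S\in\mathcal S$, work, with repetitions allowed.

By induction on dimension, partition $S^\circ$ into finitely many Nash manifolds $M$ on each of which the space
\[
\{v\in TM\cap iTM:\ h(v,v)=0\}
\]
has constant dimension. This dimension is zero. Otherwise the Diederich--Forn\ae ss theorem would apply to the preimage of $M$ in the hypersurface $\{\re w+h(y,y)=0\}\subset S^\circ\times\C$. The resulting curve would project to a null curve of $S^\circ$.

Write $d\langle W_a,\overline W_b\rangle=A_{ab}\,d\tau$, where $A$ is a non-negative matrix and $\tau$ is the total quadratic variation. The hypothesis says that the $h$-trace of $A$ vanishes $d\tau$-a.e. For a smooth real function $g$, the occupation times formula shows that $d\langle g(W)\rangle$ does not charge $\{t:g(W_t)=0\}$. Apply this to local defining functions of a real submanifold. It follows that the range of $A_t$ lies in the complex tangent space of the submanifold, for $d\tau$-a.e.\ $t$ such that $W_t$ belongs to it.

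Consequently, for $d\tau$-a.e.\ $t$ with $W_t\in S\setminus S'$, the range of $A_t$ lies in $L_S$, and $\pi_S$ maps it into $TM\cap iTM$ for some stratum $M$. There $h$ is positive definite. Since the $h$-trace vanishes, the range of $A_t$ lies in $K_S$. Hence $\pi_SW$ is constant on every interval during which $W\in S\setminus S'$.

Finally, for a holomorphic polynomial $P$, the process $P(W)$ is a time-changed planar Brownian motion. Once it is nonzero, it never returns to zero. So for each $S\in\mathcal S$, the set $\{t:W_t\in S\}$ is empty or an initial interval. The endpoints of these intervals cut $[0,\infty]$ into at most $\#\mathcal S+1$ pieces. On the interior of each piece, the members of $\mathcal S$ that contain $W_t$ do not change. If $S$ is a minimal one, then $W_t\in S\setminus S'$ there.
\end{proof}

\section{Bounded functions with large Hessian}\label{lower}

The following form of Catlin's estimate is well known.

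\begin{lem}\label{twist}
Let $\psi$ be smooth on an open set $\Omega$, with $0\leq\psi\leq1$ and $H_\psi+H_\varphi\geq0$. Then
\[
\En_\varphi(u)\gtrsim\int(H_\psi+H_\varphi)(u)\,e^{-2\varphi}\qquad\forall u\in C_c^\infty(\Omega).
\]
\end{lem}

\begin{proof}
Put $\chi=e^{\psi-1}/4$ and $\partial\psi(u)=\sum\psi_{z_j}u_j$. Then
\[
|\dbar^*_{\varphi+\chi}u|^2\leq2|\dbar^*_\varphi u|^2+8\chi^2|\partial\psi(u)|^2,\qquad H_\chi(u)=\chi H_\psi(u)+\chi|\partial\psi(u)|^2.
\]
Since $8\chi^2\leq2\chi$, identity \eqref{MKH} for the weight $\varphi+\chi$ gives
\[
\int(H_\varphi+\chi H_\psi)(u)e^{-2\varphi-2\chi}\leq\En_\varphi(u).
\]
Finally, $H_\varphi+\chi H_\psi\geq\chi(H_\varphi+H_\psi)$ and $\frac1{4e}\leq\chi\leq\frac14$.
\end{proof}

\subsection{Sums of squares}
\begin{prop}\label{sos}
Let $\varphi=|F|^2$. If $B$ is a ball, there is a smooth $\psi:B\to[0,1]$ with $H_\psi+H_\varphi\gtrsim r(B)^{-2}$. There is also a smooth $\psi:\C^n\to[0,1]$ with $H_\psi+H_\varphi\gtrsim\rho^{-2}$.
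\end{prop}

\begin{proof}
After a unitary change in the target and the removal of constant components, $F$ takes values in $\C^N$. Choose a lattice $\{y_i\}$ such that the balls $B(y_i,\frac14)$ cover $\C^N$ and the balls $B(y_i,\frac12)$ have bounded overlap. Let $\chi:\C^N\to[0,1]$ be smooth, compactly supported in $B(0,\frac12)$, and equal to $1$ on $B(0,\frac14)$.

Let $\Omega$ be $B$ or $\C^n$. For each connected component $U$ of $\Omega\cap F^{-1}(B(y_i,\frac12))$ with finite diameter $d_U$, pick $p_U\in U$ and put
\[
\psi_U(z):=\chi(F(z)-y_i)^2\,\frac{|z-p_U|^2}{d_U^2}\quad\text{on }U,\qquad\psi_U:=0\quad\text{elsewhere}.
\]
The sum $\Psi$ of these functions, over all $i$ and $U$, is smooth and satisfies $0\leq\Psi\lesssim1$. On $U$,
\[
H_{\psi_U}(v)\geq\chi^2\frac{|v|^2}{d_U^2}-C\chi\frac{|v|}{d_U}|dF(v)|-C|dF(v)|^2\geq\chi^2\frac{|v|^2}{2d_U^2}-C'H_\varphi(v).
\]
Each $z\in\Omega$ lies in a component $U$ with $\chi(F(z)-y_i)=1$. So $H_\Psi+C''H_\varphi\geq\frac12d_U^{-2}$ at $z$, and this also holds if $d_U=\infty$. We have $d_U\leq\rho(z)$. If $\Omega=B$, then also $d_U\leq\sqrt2\,r(B)$, because $U$ is path connected and $[U]\leq1$. Take for $\psi$ a small multiple of $\Psi$.
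\end{proof}

With Lemma \ref{twist}, this proves Theorem \ref{local}(c) and the first assertion of Theorem \ref{coercive}(c).

\subsection{General polynomial weights}
Theorem \ref{local}(b) follows from Lemma \ref{twist} and the next result.

\begin{prop}\label{weights}
For every $\eps>0$ and every ball $B$ there is a smooth $\psi:B\to[0,1]$ with
\[
H_\psi+H_\varphi\geq c_\eps(1+[B])^{-\eps}r(2B)^{-2},
\]
where $c_\eps=c_\eps(n,d)>0$.
\end{prop}

\begin{proof}
Assume that $\eps\leq1$ and $2B=\B$, and write $r=r(\B)$. For $\Lambda\geq1$, put
\[
u(z):=r^{-2}|z|^2-\Lambda\varphi(z).
\]
For a Hermitian ellipsoid $E\subset\C^N$ centered at $0$, let $a(E):=\max_{x,y\in E}|h(x,y)|$. Consider the holomorphic martingales $Z$ in $\B$ such that $\nu(Z_t)-\nu(Z_0)\in E$ for all $t$. Let $J(E)$ be the supremum over them of
\[
\EE u(Z_\infty)-u(Z_0)=r^{-2}\,\EE|Z_\infty-Z_0|^2-\Lambda\big(\EE\varphi(Z_\infty)-\varphi(Z_0)\big).
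\]
A path $X$ of such a martingale has $[X]\leq4a(E)$. So, by the definition of $r$,
\begin{equation}\label{variance}
r^{-2}\,\EE|Z_\infty-Z_0|^2\leq1+4a(E).
\end{equation}
Hence $0\leq J(E)\leq\min\{1+4a(E),4r^{-2}\}$.

\emph{Claim.} There is $\Lambda=\Lambda(n,d,\eps)$ such that $J(E)\leq\Lambda(1+a(E))^\eps$ for all $\varphi$ and $E$.

\emph{The Claim implies the proposition.} Poletsky's theorem \cite{Pol91} states that, for a continuous function $g$ on $\B$,
\[
w(z):=\inf\Big\{\frac1{2\pi}\int_0^{2\pi}g(\gamma(e^{i\theta}))\,d\theta:\ \gamma\text{ a closed analytic disc in }\B,\ \gamma(0)=z\Big\}
\]
is the largest plurisubharmonic minorant of $g$. Take $g=-u$, and let $E_0$ be a fixed ball containing $\nu(\B)-\nu(\B)$. Then $-J(E_0)\leq w+u\leq0$. Also $a(E_0)\lesssim[B]$, since both sides are norms on the space of forms $h$.

Let $\tilde w$ be a mollification of $w$, at a sufficiently small scale. On $B$, the function $\Psi=\tilde w+u$ has oscillation at most $J(E_0)+1$, and $H_\Psi+\Lambda H_\varphi\geq r^{-2}$. Subtract $\inf_B\Psi$ and divide by $\Lambda+J(E_0)+1$ to obtain $\psi$.

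\emph{Proof of the Claim.} If it fails, then for $\Lambda=k$ there is a weight $\varphi_k$ with
\[
k<\Theta_k:=\sup_E\frac{J(E)}{(1+a(E))^\eps}<\infty.
\]
Choose $E_k$, with $a_k=a(E_k)$, and a corresponding martingale $Z^k$ such that
\begin{equation}\label{extremal}
\EE u(Z^k_\infty)-u(Z_0^k)\geq\tfrac12\Theta_k(1+a_k)^\eps.
\end{equation}
By \eqref{variance}, $a_k\to\infty$ and $\EE\varphi_k(Z^k_\infty)-\varphi_k(Z^k_0)\leq(1+4a_k)/k$.

Take coordinates \eqref{ek} with $p_k=Z_0^k$ and $T_kE_k=\overline\B$. Let $h_k$ be the form of $\varphi_k/a_k$ in these coordinates. It has norm one. Pass to limits $Y$ and $h_\infty$. By Lemma \ref{branch}, $h_\infty$ is plurisubharmonic on $Y$. The martingales $W^k=e_k(Z^k)$ start at $0$, stay in $Y_k\cap\overline\B$, and satisfy $\EE h_k(W^k_\infty,W^k_\infty)\to0$.

A time change does not affect \eqref{extremal}. So we may assume that the total quadratic variation of $W^k$ at time $t$ is $\min\{t,t_k\}$, where $t_k$ is a stopping time with $\EE t_k\leq1$. The Burkholder inequality gives $\EE|W^k_t-W^k_s|^4\lesssim|t-s|^2$, and $W^k$ is constant after $t_k$. Hence the laws of the $W^k$ are tight in $C([0,\infty],\C^N)$.

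A limit in law $W$ is a holomorphic martingale in $Y$. The process $h_\infty(W,W)$ is a limit of uniformly bounded submartingales, and its expected increment is zero. So it is a martingale. Let $K_1,\dots,K_m$ be given by Proposition \ref{arcs}, and extend this list periodically.

Fix $0<\eta<1$, and define stopping times for $W^k$ by $\tau_0=0$ and
\[
\tau_{l+1}:=\inf\{t\geq\tau_l:\ \dist(W^k_t-W^k_{\tau_l},K_{l+1})\geq\eta\}.
\]
Suppose that a path of $W^k$ is uniformly within $\eta/3$ of a path as in Proposition \ref{arcs}. Then $m$ consecutive steps cannot be completed within one of its intervals, because one of these steps uses the subspace attached to that interval. There are at most $m-1$ division points, so $\tau_{m^2}=\infty$. The paths just described contain an open set of full measure for the law of $W$. Therefore $\mathbb P(\tau_{m^2}<\infty)\to0$ as $k\to\infty$.

Between $\tau_l$ and $\tau_{l+1}$, the increments of $W^k$ lie in $\{x:|x|\leq2,\ \dist(x,K_{l+1})\leq\eta\}$. Since $K_{l+1}$ is isotropic, this set lies in an ellipsoid on which $|h_\infty|\leq C\eta$, with $C$ absolute. In the original coordinates this ellipsoid has $a\leq(C\eta+o(1))a_k$. After $\tau_{m^2}$ the increments lie in $2E_k$. Conditionally on the past, each piece of $Z^k$ is again a holomorphic martingale in $\B$. Adding up the pieces, \eqref{extremal} gives
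\[
\tfrac12\Theta_k(1+a_k)^\eps\leq m^2\Theta_k\big(1+(C\eta+o(1))a_k\big)^\eps+\mathbb P(\tau_{m^2}<\infty)\,\Theta_k(1+4a_k)^\eps.
\]
Letting $k\to\infty$, we get $\frac12\leq m^2(C\eta)^\eps$. As $m$ does not depend on $\eta$, this is false for small $\eta$.
\end{proof}

\section{Elliptic cells and test forms}\label{upper}

\subsection{Enlarging a flat cell}
We begin with an elementary remark.

\begin{lem}\label{stable}
Let $V_k:(0,\delta_0]\to(0,\infty)$ be nonincreasing functions belonging to a fixed semialgebraic family. There are a subsequence and $\delta_1\leq\delta_0$ such that
\[
\limsup_kV_k(\delta)/V_k(\delta_1)<\infty\qquad\text{for every }\delta\in(0,\delta_1].
\]
\end{lem}

\begin{proof}
We have nontrivial relations $\sum_jb_{kj}q_{kj}(\delta)V_k(\delta)^j=0$ of bounded degree, where $b_{kj}>0$ and the $q_{kj}$ are polynomials of norm one. We may assume that the set of indices $j$ is fixed and that $q_{kj}\to q_j$. The two largest terms of the relation are comparable. So if $\delta$ is not a zero of any $q_j$, then $V_k(\delta)$ is comparable, uniformly in large $k$, to $(b_{ki}/b_{kj})^{1/(j-i)}$ for some $i<j$.

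By a diagonal argument, for each $\delta=1/l$ with $l$ large, the pair $(i,j)$ is eventually independent of $k$. One pair occurs for infinitely many $l$. Take $\delta_1$ among the corresponding values $1/l$, and use monotonicity.
\end{proof}

\begin{prop}\label{elliptic}
There is $C=C(n,d)$ with the following property. Let $\phi$ be a polynomial weight of degree at most $d$ with $H_\phi\geq\frac12$. Suppose that $\phi$ has a flat cell $\Phi_0$ with $\Phi_0(0)=0$ and $\diam|\Phi_0|=1$. Then there is a cell $\Phi$ with
\[
\Phi(\B)\subset B(0,C),\quad[\Phi(\B)]\leq C,\quad H_{\phi\circ\Phi}\geq1/C\text{ on }\B,\quad\|d\Phi(0)\|\geq1/C,
\]
where the bracket is taken with respect to $\phi$.
\end{prop}

\begin{proof}
Suppose that $\phi_k$ is a counterexample for $C=k$. In this proof, constants may depend on the sequence, but not on $k$.

\emph{Step 1: extremal cells.} For a cell $\Phi$ and $1\leq j\leq N$, put
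\[
\omega_j(\Phi):=\max\{|x_1\wedge\dots\wedge x_j|:\ x_1,\dots,x_j\in\nu(|\Phi|)-\nu(\Phi(0))\}>0.
\]
We maximize $\omega_1,\dots,\omega_N$ one after the other. Suppose that positive numbers $v_{i,k}$ have been chosen for $i<j$. Let $\mathcal C_{j,k}(\delta)$ be the set of $\phi_k$-flat cells with
\[
|\Phi|\subset B(0,1/\delta),\qquad\omega_i(\Phi)\geq\delta v_{i,k}\quad(i<j).
\]
Inductively, this set is nonempty for $\delta\leq\delta_{j-1}$, where $\delta_0=\frac12$. Let $V_{j,k}(\delta)$ be the supremum of $\omega_j$ on it. Lemma \ref{stable} gives $\delta_j\leq\delta_{j-1}$ such that $v_{j,k}:=V_{j,k}(\delta_j)$ satisfies
\begin{equation}\label{max}
\limsup_kV_{j,k}(\delta)/v_{j,k}<\infty\qquad\forall\,\delta\leq\delta_j.
\end{equation}
Then $\mathcal C_{j+1,k}(\delta)\neq\emptyset$ for $\delta\leq\delta_j$, and the induction continues. Note that $v_{1,k}\geq\frac12$, because of the cell $\Phi_0$. Finally, pick $\Phi_k\in\mathcal C_{N+1,k}(\delta_N)$.

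\emph{Step 2: the limit.} Apply John's theorem to the balanced convex hull of $\nu(|\Phi_k|)-\nu(\Phi_k(0))$. Let $s_{1,k}\geq\dots\geq s_{N,k}$ be the semiaxes of the ellipsoid. Take coordinates \eqref{ek} along its axes, with $p_k=\Phi_k(0)$, in which it becomes the unit ball. Then
\begin{equation}\label{axes}
\omega_j(\Phi_k)\leq s_{1,k}\cdots s_{j,k}.
\end{equation}
Let $h_k$ be the form of $\phi_k$ in these coordinates. Define linear maps by $\ell_ke_k(z)=z-p_k$ and $\pi_ke_k=f_k$, where $f_k$ is the polynomial left inverse of $\Phi_k$. All of $h_k,\ell_k,\pi_k$ are bounded. Pass to limits $Y,h,\ell$. By \eqref{bernstein}, we may also assume that $e_k\Phi_k\to\sigma$ locally uniformly on $\frac34\B$.

Since $\pi_ke_k\Phi_k=\mathrm{id}$, the map $\sigma$ is an embedding. Its image lies in a component $S$ of $Y$. The balanced convex hull of $\sigma(\frac12\overline\B)$ contains a ball, so $L_S=\C^N$ and $K_S=\ker h$. By Lemma \ref{branch}, the form $h-\frac12|\ell|^2$ is plurisubharmonic on $S$. Also, $\ell\sigma$ is nonconstant, because $\omega_1(\Phi_k)\geq\delta_N/2$ and $|\Phi_k|\subset B(0,1/\delta_N)$.

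Suppose that $h$ is positive definite on the tangent space at some regular point of $S$. Then the same is true at a dense set of points. So there is $\zeta_0\in\frac12\B$ at which $\sigma^*h$ is positive definite and $d(\ell\sigma)\neq0$. The restrictions of the $\Phi_k$ to a small ball around $\zeta_0$ then satisfy the conclusion with a fixed $C$, contrary to our assumption. By Corollary \ref{rank}, we conclude that $q:=\dim S^\flat<n$.

\emph{Step 3: enlargement along the fibers of $\pi_S$.} Choose linear forms $x=(x_1,\dots,x_q)$ that vanish on $K_S$ and have generically independent differentials on $S$. Let $y_j$ be the first coordinate of $\C^N$ whose differential on $S$ is generically independent of $dx$. Add linear forms $x'$ so that $\pi=(x,x',y_j)$ maps $S$ onto a dense subset of $\C^n$. Let $\Delta$ be given by Lemma \ref{branch}.

Choose a ball $U=B(\xi_0,\eta)$ in the $(x,x')$-space such that the leading coefficient in $y_j$ of an equation of $\Delta$ has no zeros on $\overline U$. Then $\Delta$ misses $\overline U\times\{\re y_j\geq t_0\}$ for some $t_0>0$. Let $\sigma'$ be a section of $\pi|_S$ over $U\times\{\re y_j>t_0\}$.

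The functions $\pi_S\sigma'$ and $y_1\sigma',\dots,y_{j-1}\sigma'$ depend only on $x$. So does $\ell\sigma'$. Indeed, the derivatives of $\sigma'$ in $x'$ and $y_j$ lie in $\ker h$, and $\frac12|\ell|^2\leq h$ on tangent vectors.

For $t>t_0$, apply Lemma \ref{branch} to $\sigma'$ on the image of $\B$ under
\[
(\zeta',\zeta_n)\longmapsto\big(\xi_0+\eta\zeta',\ t(2+\zeta_n)\big).
\]
We obtain cells $\Phi_k^t$. As $k\to\infty$, the bracket of $|\Phi^t_k|$ converges to a quantity that involves only $\pi_S\sigma'$. This quantity is independent of $t$, and it is less than $1$ if $\eta$ is small. Similarly, $|\Phi^t_k|$ lies, for large $k$, in a ball independent of $t$.

The functions $1,y_1,\dots,y_N$ are linearly independent on every open subset of $S$. So for $i<j$ there are points $\zeta^1,\dots,\zeta^i\in\frac12\overline\B$, with last coordinate zero, such that
\[
\det\big(y_ae_k\Phi_k^t(\zeta^b)-y_ae_k\Phi_k^t(0)\big)_{a,b\leq i}
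\]
tends to a nonzero limit independent of $t$. For $i=j$, add the point $(0,\dots,0,\frac12)$ to those chosen for $j-1$. It contributes the limit column $(0,\dots,0,t/2)$. Now $\omega_i(\Phi^t_k)$ is at least $s_{1,k}\cdots s_{i,k}$ times the modulus of such a determinant. By \eqref{axes}, for large $k$,
\[
\omega_i(\Phi_k^t)\geq c\,v_{i,k}\quad(i<j),\qquad\omega_j(\Phi_k^t)\geq c\,t\,v_{j,k},
\]
with $c>0$ independent of $t$. Thus $\Phi_k^t\in\mathcal C_{j,k}(\delta)$ for some $\delta$ independent of $t$, and $\limsup_kV_{j,k}(\delta)/v_{j,k}\geq ct$. For large $t$ this contradicts \eqref{max}.
\end{proof}

\subsection{Proof of Theorem \ref{local}(a)}
By Lemma \ref{flatcell}, it suffices to prove that
\[
\lambda\big(B(\Phi_0(0),R\diam|\Phi_0|)\big)\lesssim(\diam|\Phi_0|)^{-2}
\]
for every flat cell $\Phi_0$, with some $R=R(n,d)$. By scaling, we may assume that $\Phi_0(0)=0$ and $\diam|\Phi_0|=1$.

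Let $M=M(n,d)\geq1$ be a constant to be chosen, and put $\varphi_1=\varphi+M|z|^2$. Proposition \ref{elliptic} applies to $\phi=\varphi_1/(2M)$. It gives a cell $\Phi$ with $H_{\varphi_1\circ\Phi}\geq2M/C$. Use $\zeta=\Phi^{-1}$ as a coordinate on $\Phi(\B)$. By \eqref{almost}, $|\varphi_1-\re P|\leq2MC$ there, for some holomorphic polynomial $P$. For a function $g$ on $\C^n$, put
\[
\tilde g:=\big((ge^{-P})\circ\Phi\big)\det d\Phi.
\]
Then $\int_\B|\tilde g|^2$ is comparable to $\int_{\Phi(\B)}|g|^2e^{-2\varphi_1}$.

\emph{A concentrated entire function.} Let $\theta:\B\to[0,1]$ be a test function equal to $1$ near $0$. Let $g$ be the function supported in $\Phi(\B)$ with $\tilde g=\theta$. Consider the weight
\[
\Psi:=2\varphi_1-\log(1+|z|^2)+2n\,\theta(\zeta)\log|\zeta|.
\]
The Hessian of the last term, in the coordinate $\zeta$, is bounded below by a constant $-C_n$. Fix $M$ with $2M/C\geq C_n+1$. Then $H_\Psi\geq H_{\varphi_1}/(C_n+1)$ on $\C^n$. H\"ormander's theorem \cite{Hor65,Dem82} gives a solution of $\dbar v=\dbar g$ with
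\[
\int|v|^2e^{-\Psi}\leq(C_n+1)\int|\dbar g|^2_{H_{\varphi_1}}e^{-\Psi}\lesssim1.
\]
Since $|\zeta|^{-2n}$ is not integrable near $0$, we have $v(\Phi(0))=0$. So $G=g-v$ is entire and satisfies
\begin{equation}\label{peak}
\tilde G(0)=1,\qquad\int(1+|z|^2)|G|^2e^{-2\varphi_1}\lesssim1.
\end{equation}

\emph{The test form.} Choose a component $\Phi_j$ with $|d\Phi_j(0)|\gtrsim1$, and let $\alpha=G\,d\bar z_j$. This form is $\dbar$-closed. By \eqref{MKH} we have $\Box_{\varphi_1}\geq2$. So $u=\Box_{\varphi_1}^{-1}\alpha$ is a smooth form with $\|u\|_{\varphi_1}^2+\En_{\varphi_1}(u)\lesssim1$, and $w=\dbar^*_{\varphi_1}u$ solves $\dbar w=\alpha$.

On $\B$ we have $\dbar\tilde w=\tilde G\,\overline{d\Phi_j}$. The right side has size $\gtrsim1$ at $0$. By \eqref{peak} and Cauchy's estimates, its first derivatives are $\lesssim1$ on $\frac12\B$. Testing against a bump function of small fixed radius gives $\int_\B|\tilde w|^2\gtrsim1$. Therefore
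\[
1\lesssim\|w\|^2_{\varphi_1}\leq\En_{\varphi_1}(u)=(\alpha,u)_{\varphi_1}.
\]

Let $\chi$ be a standard cut-off function supported in $B(0,R)$ and equal to $1$ on $B(0,R/2)$. By \eqref{peak}, $\|(1-\chi)\alpha\|_{\varphi_1}\lesssim1/R$. Hence $1\lesssim\|\chi u\|_{\varphi_1}+1/R$. If $R=R(n,d)$ is large, we get $\|\chi u\|_{\varphi_1}\gtrsim1$ and $\En_{\varphi_1}(\chi u)\lesssim1$.

On $B(0,R)$ we have $0\leq\varphi_1-\varphi\leq MR^2$ and $H_\varphi\leq H_{\varphi_1}$. So \eqref{MKH} gives $\En_\varphi(\chi u)\lesssim1\lesssim\|\chi u\|^2_\varphi$. This completes the proof of Theorem \ref{local}.\qed

\section{Energy estimates on $\C^n$}\label{final}

In this section constants may depend on $\varphi$ and $\mu$.

\subsection{Proof of Theorem \ref{coercive}}
(a) Coercivity and Theorem \ref{local}(a) give $\mu(z)^2\lesssim\lambda(B(z,R))\lesssim r(z)^{-2}$.

(b) Take a partition of unity $\sum\chi_i^2=1$ with $\sum|\nabla\chi_i|^2$ bounded, subordinate to balls $B_i$ of radius $\frac14$. By \eqref{MKH},
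\[
\sum_i\En_\varphi(\chi_iu)\leq\En_\varphi(u)+C\|u\|_\varphi^2.
\]
For $z\in B_i$ we have $r(2B_i)\leq r(z)$ and $[B_i]\lesssim(1+|z|)^d$. Now apply Theorem \ref{local}(b) to each $\chi_iu$. The last assertion of (b) follows from the implication (ii)$\Rightarrow$(iii) of Theorem \ref{discrete}, proved below.

(c) Only the necessity of $\mu\lesssim1/\rho$ remains. Since $\mu\geq1$, Theorem \ref{local}(a) shows that $r(B)\lesssim1$ for all balls $B$. Every path $X$ in the component that defines $\rho(z)$ has $[X]\leq4$. So this component lies in $B(z,C)$ for a fixed $C$, and
\[
\rho(z)\lesssim r(B(z,C))\lesssim\lambda(B(z,RC))^{-1/2}\lesssim1/\mu(z).
\]

\subsection{Proof of Theorem \ref{discrete}}
(i)$\Rightarrow$(ii). If (ii) fails, Theorem \ref{local}(a) gives infinitely many normalized forms with disjoint supports and bounded energy. So the resolvent is not compact.

(ii)$\Rightarrow$(iii). A compact connected set contains compact connected subsets of every smaller diameter. So (ii) implies that $r(B(z,t))\to0$ for each fixed $t$. Let $r_t(z)$ be the supremum of $\diam|\Phi|$ over the flat cells with $|\Phi|\subset B(z,t)$. This function is semialgebraic, and $r_t(z)\leq\sqrt2\,r(B(z,t))\to0$. Hence it decays like a negative power of $|z|$. By Lemma \ref{flatcell}, for every $t$ there is $\delta>0$ with
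\begin{equation}\label{decay}
r(B(z,t))\lesssim(1+|z|)^{-2\delta}.
\end{equation}
The inequality of Theorem \ref{coercive}(b) now gives
\[
\En_\varphi(u)+\|u\|_\varphi^2\gtrsim\|(1+|z|)^\delta u\|_\varphi^2.
\]
In particular, the spectrum is discrete. To obtain (iii), it remains to show that $0$ is not an eigenvalue.

By \eqref{MKH}, an element $u$ of the kernel is a holomorphic vector field with $H_\varphi(u)=0$. If $u\neq0$, then $\nu$ maps a nonconstant integral curve of $u$ to a null curve. This null curve lies in a translate of an isotropic subspace. The preimage of that translate under $\nu$ is an algebraic set $X$ of positive dimension with $[X]=0$. A positive-dimensional component of $X$ is connected and unbounded, which contradicts (ii).

(iii)$\Rightarrow$(i) follows from Rellich's lemma.

(ii)$\Rightarrow$(iv). Suppose that discs $\gamma_k$ as in (iv) exist. By \eqref{decay} and Proposition \ref{weights}, on a ball containing the image of $\gamma_k$ there is a smooth $\psi_k$ with $0\leq\psi_k\leq1$ and $H_{\psi_k}+H_\varphi\geq M_k$, where $M_k\to\infty$. Integrate the inequality $\Delta((\psi_k+\varphi)\circ\gamma_k)\geq4M_k|\gamma_k'|^2$ against a fixed bump function. Since $|\gamma_k'|^2$ is subharmonic, we get
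\[
M_k|\gamma_k'(0)|^2\lesssim1+\int\Delta(\varphi\circ\gamma_k),
\]
a contradiction.

(iv)$\Rightarrow$(ii). If (ii) fails, Lemma \ref{flatcell} gives flat cells $\Phi_k$ with $\Phi_k(0)\to\infty$, with $\diam|\Phi_k|$ bounded, and with $|d\Phi_k(0)v_k|\gtrsim1$ for some unit vectors $v_k$. Put $\gamma_k(\zeta)=\Phi_k(\zeta v_k/4)$. Cauchy's estimates for $D$ show that $\Delta(\varphi\circ\gamma_k)$ is bounded. So (iv) fails.\qed

\subsection{Proof of Theorem \ref{monomial}}
We use an elementary fact. If $w$ varies in a connected set that contains $w_0$ and on which $|w^m-w_0^m|\leq\delta$, then
\begin{equation}\label{root}
|w-w_0|\lesssim\min\{\delta^{1/m},\delta|w_0|^{1-m}\}.
\end{equation}
Let $z$ range over the component that defines $\rho(p)$. If $z_j^{m_j}\in\Gamma$, then \eqref{root} gives
\begin{equation}\label{pure}
|z_j-p_j|\lesssim(1+|p_j|)^{1-m_j}.
\end{equation}
If $z_i^{m_i}\in\Gamma$, $z_i^az_j^b\in\Gamma$ and $|p_i|$ is large, then
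\begin{equation}\label{mixed}
|p_i|^a|z_j^b-p_j^b|\lesssim|z_i^az_j^b-p_i^ap_j^b|+|z_i^a-p_i^a||p_j|^b\lesssim1+|p_i|^{a-m_i}|p_j|^b.
\end{equation}

(a) Suppose that $\Gamma_{ij}=\emptyset$. Consider the discs obtained by moving the $j$-th coordinate by at most $1$, starting from a distant point of the $i$-th axis. They have bounded $dd^c\varphi_\Gamma$-area, so condition (iv) of Theorem \ref{discrete} fails.

Conversely, suppose that all the $\Gamma_{ij}$ are nonempty. Then we may take all $m_j\geq2$. Let $p\to\infty$ along a sequence in which each coordinate is bounded or tends to infinity. For the unbounded coordinates, $z_j-p_j\to0$ uniformly by \eqref{pure}. For the bounded ones, the same follows from \eqref{mixed} and \eqref{root}, choosing $i$ with $p_i\to\infty$. So $\rho(p)\to0$, and Theorem \ref{coercive}(c) shows that the spectrum is discrete.

(b) For $t\geq1$ and $j\neq i$, the set
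\[
X=\{z:\ z_i=t,\ |z_j|\leq\tfrac12t^{-\sigma_{ij}},\ z_l=0\text{ for }l\neq i,j\}
\]
has $[X]\lesssim1$. So $r\gtrsim t^{-\sigma_{ij}}$ at its center. By Theorem \ref{coercive}(a), the conditions $a_i\leq\sigma_i$ are necessary.

For sufficiency, by Theorem \ref{coercive}(c) we must show that $\rho(p)\lesssim(1+|p_i|)^{-\sigma_i}$ for each $i$. By \eqref{pure}, $\rho$ is bounded. So we may assume that $\sigma_i>0$ and that $|p_i|$ is large. Since $\sigma_i\leq m_i-1$, the coordinate $z_i$ is controlled by \eqref{pure}.

For $j\neq i$, choose $z_i^az_j^b\in\Gamma_{ij}$ with $a/b=\sigma_{ij}$. Then $a\leq m_i(1-b/m_j)$. If $|p_j|^{m_j}\geq|p_i|^{m_i}$, then \eqref{pure} gives
\[
|z_j-p_j|\lesssim|p_i|^{-m_i(1-1/m_j)}\leq|p_i|^{-a/b}.
\]
Otherwise the right side of \eqref{mixed} is bounded, and \eqref{root} again gives $|z_j-p_j|\lesssim|p_i|^{-a/b}$. Since $a/b\geq\sigma_i$, the proof is complete.\qed

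\end{document}
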